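\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Eps}{\epsilon}
\newcommand{\vint}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cp}{cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Non-Classical Transport Equations as Limits of Lorentz Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Larsen's non-classical transport equation from deterministic motion among fixed obstacles, in every dimension $n\ge2$ and for every path-length distribution with finite mean. Identical hard spheres give isotropic scattering, and flat mirrors give any scattering kernel. More generally, we determine all limits of billiards: they are exactly the stationary, time-reversible motions whose velocity is dominated in the convex order by the uniform law on the sphere. As a consequence, a single gas of unit spheres has fractional diffusion of every order in $(1,2)$ as a subsequential scaling limit. The proofs combine a Venetian blind construction with a way of storing memory in the fine structure of the velocity.
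\end{abstract}

\maketitle

\section{Introduction}
When the scatterers in a medium are correlated, the distance between collisions need not be exponentially distributed. Clouds, pebble bed reactors and L\'evy glasses are the usual examples. For such media Larsen \cite{Lar07,LarVas11} proposed the non-classical transport equation, in which the path-length density $p$ may be prescribed freely. Its diffusion limit was established in \cite{FraGou10}. Frank and Sun \cite{FraSun16} showed that a tail $p(s)\sim s^{-1-\alpha}$ with $1<\alpha<2$ leads to the operator $(-\Delta)^{\alpha/2}$.

The aim stated in \cite{FraSun16} is a microscopic picture for fractional diffusion. That paper goes from the kinetic equation to the macroscopic one. The step from particles to the kinetic equation remained. Larsen's equation postulates that successive flights are independent, although they take place in one frozen medium. To our knowledge, in dimension $n\ge2$ it has not been derived from motion in such a medium for any non-exponential $p$.

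The known derivations lead elsewhere. Poisson scatterers give the classical linear Boltzmann equation \cite{Gal69,Spo78,BBS83}. Homogenization of bounded cross sections gives a classical equation again \cite{DumGol00}. Lattices and quasicrystals give non-exponential flights \cite{CagGol10,MarStr11,MarStr24}, but the geometry dictates their law, and successive flights are coupled through the impact parameter. For lattices the long-time limit is Gaussian, with a logarithmic correction to the scaling \cite{MarTot16}. Simulations of L\'evy glasses show clear departures from the model of independent flights \cite{GAB12,BUV14}. Fractional diffusion has been derived from a Rayleigh gas \cite{MatSyn24}, where it comes from heavy-tailed velocities, as in \cite{MMM11}, and not from the arrangement of the scatterers.

In this paper we supply the missing step for every $p$ with finite mean. We also answer the more general question of which transport models, Markovian or not, have a microscopic picture in terms of fixed reflecting obstacles. Liouville's theorem and time reversibility turn out to be the only constraints. The obstacles are arranged deliberately, and the arrangement depends on their size. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:markov} contains three approximation lemmas for Markov flights. In Section~\ref{sec:blinds} we build media that scatter some directions and let the others pass. The theorems are proved in Section~\ref{sec:limit}, and Section~\ref{sec:end} discusses their limitations.

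The closest earlier results concern a single reflecting surface. Plakhov \cite{Pla12}, and Angel, Burdzy and Sheffield \cite{ABS13}, showed that rough mirrors approximate every reversible, flux-preserving reflection law. See also \cite{BurKul18} for nearly invisible systems of mirrors. Our characterization is a kinetic counterpart of the closure theorem of Camar-Eddine and Seppecher \cite{CamSep02} for diffusion functionals, and of Shnirelman's approximation of generalized flows \cite{Shn94}. From \cite{CamSep02} we take the strategy of using each limit as the material for the next. Lemma~\ref{lem:dilute} is Gallavotti's argument. Lemma~\ref{lem:blinds} is a version for densities of the Venetian blinds of Davies \cite{Dav52} and Falconer \cite{Fal86}.

\section{Main Result}\label{sec:main}
Let $n\ge2$. We write $\Ss$ for the unit sphere of $\R^n$, ${\rm d}v$ for its uniform probability measure, and $\vint{\cdot}$ for the integral against it. Let $p$ be a probability density on $(0,\infty)$ with finite mean $\bar s$, and put $\Sigma_t(s)=p(s)/\int_s^\infty p$. Let $\sigma\ge0$ satisfy $\int\sigma(v\cdot v')\dd v'=1$. The time-dependent non-classical transport equation is
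\begin{equation}\label{eq:larsen}
\begin{gathered}
\partial_t\psi+\partial_s\psi+v\cdot\nabla_x\psi+\Sigma_t(s)\psi
=\delta(s)\int_\Ss\int_0^\infty\sigma(v\cdot v')\Sigma_t(s')\psi(t,x,v',s')\dd s'\dd v',\\
\psi(0,x,v,s)=f_0(x,v)\,\frac1{\bar s}\int_s^\infty p .
\end{gathered}
\end{equation}
It describes a flight at unit speed. The collision times form a stationary renewal process with gap density $p$, and the directions form an independent Markov chain with kernel $\sigma$. By the solution we mean the density of position, velocity and time since the last collision.

We compare models through their trajectories. Let $\Omega$ be the space of $1$-Lipschitz paths $q:\R\to\R^n$, with locally uniform convergence. An \emph{ensemble} is a Borel measure on $\Omega$ under which $q(0)$ is distributed according to Lebesgue measure. We write $P_j\to P$ if $\int F\dd P_j\to\int F\dd P$ for all $F\in C_c(\Omega)$. The sets $\{|q(0)|\le R\}$ are compact, so the ensembles form a compact metrizable space. In particular a limit of limits is a limit, which we use without comment. The flight above, with $(q(0),q'(0))$ distributed according to ${\rm d}x\dd v$, defines an ensemble $P_{p,\sigma}$.

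A \emph{billiard} is a locally finite family of disjoint obstacles. Each obstacle is a smooth compact convex body or a \emph{mirror}, that is, a flat $(n-1)$-dimensional disc reflecting on both sides. Its ensemble is the image of ${\rm d}x\dd v$ under free motion with specular reflection. Points inside an obstacle are given the constant path.

Each of these ensembles transports a datum $f_0\in L^2(\R^n\times\Ss)$ to the function $f(t)$ defined by
\begin{equation}\label{eq:f}
\iint f(t)\,g\dd x\dd v=\int f_0(q(0),q'(0))\,g(q(t),q'(t))\dd P ,
\end{equation}
where constant paths are omitted. For a billiard, $f$ solves the Liouville equation and is zero in the obstacles. For $P_{p,\sigma}$ we have $f=\int_0^\infty\psi\dd s$.

\begin{thm}\label{thm:spheres}
Let $p$ be any path-length density with finite mean, and let $\psi$ solve \eqref{eq:larsen} with $\sigma=1$.
\begin{itemize}
\item[(a)] For each $r>0$ there is a finite family of disjoint balls of radius $r$ such that the billiard ensembles converge to $P_{p,1}$ as $r\to0$. Given any function $\omega(r)\to\infty$, the number of balls can be kept below $\omega(r)r^{1-n}$ for small $r$.
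\item[(b)] Let $\sigma_0$ be a scattering kernel which is positive almost everywhere. There are bounded, compactly supported cross sections $\Sigma_j(x)\ge0$ such that the ensembles of the classical equations
\begin{equation}\label{eq:classical}
\partial_tf+v\cdot\nabla_xf=\Sigma_j(x)\int_\Ss\sigma_0(v\cdot v')\big(f(v')-f(v)\big)\dd v'
\end{equation}
converge to $P_{p,1}$.
\end{itemize}
In both cases the solutions with datum $f_0\in L^2$ converge weakly in $L^2(\R^n\times\Ss)$ to $\int_0^\infty\psi(t)\dd s$, for every $t\ge0$.
\end{thm}

The configurations are deterministic. No average over media is taken.

Call an ensemble $P$ \emph{admissible} if it has the following properties.
\begin{itemize}
\item[(A1)] It is stationary, that is, invariant under $q\mapsto q(t+\cdot)$ for every $t$.
\item[(A2)] It is reversible, that is, invariant under $q\mapsto q(-\,\cdot)$.
\item[(A3)] For all $0\le\chi\in C_c(\R^n)$ and all convex $\Phi:\R^n\to\R$,
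\[
\int\chi(q(0))\,\Phi(q'(0))\dd P\le\int_{\R^n}\chi\dd x\int_\Ss\Phi\dd v .
\]
\end{itemize}
The derivative $q'(0)$ exists almost everywhere by (A1). For paths of unit speed, (A3) says that the direction is uniformly distributed at each point. The inequality allows for slower motion, produced by rapid zigzags.

\begin{thm}\label{thm:all}
An ensemble is a limit of billiard ensembles if and only if it is admissible. Every admissible ensemble is a limit of billiards made of finitely many mirrors of equal radius.

In particular, for every $p$ with finite mean and every $\sigma$, there are such billiards whose Liouville solutions converge weakly in $L^2$ to $\int_0^\infty\psi(t)\dd s$, for all $f_0\in L^2$ and $t\ge0$.
\end{thm}

Combining Theorem~\ref{thm:spheres} with the fractional limit completes the passage from mechanics to fractional diffusion.

\begin{cor}\label{cor}
There is one billiard in $\R^n$, made of disjoint unit balls, with the following properties.
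\begin{itemize}
\item[(a)] For every $p$ with finite mean there are $r_j\to0$ such that the billiard, dilated by $r_j$, converges to $P_{p,1}$.
\item[(b)] For every $\alpha\in(1,2)$ there are $\Eps_j,\theta_j\to0$ such that the following holds. If $u_0\in L^2(\R^n)$ and $f_j$ solves the Liouville equation with datum $u_0(\Eps_jx)$, then for every $t\ge0$
\[
\vint{f_j}(t/\theta_j,\,\cdot/\Eps_j)\to e^{-t(-\Delta)^{\alpha/2}}u_0\qquad\text{weakly in }L^2(\R^n).
\]
\end{itemize}
\end{cor}

\section{Markov Flights}\label{sec:markov}
A \emph{collision kernel} is a measurable family of measures $k(x,v,{\rm d}v')$ on $\Ss$, of bounded mass, such that ${\rm d}v\,k(x,v,{\rm d}v')$ has equal marginals for each $x$. Put
\[
Lg(x,v)=\int_\Ss\big(g(v')-g(v)\big)\,k(x,v,{\rm d}v').
\]
The Markov process with generator $v\cdot\nabla_x+L$ preserves ${\rm d}x\dd v$ and so defines a stationary ensemble $P_k$. We call $k$ \emph{symmetric} if it has a bounded density with
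\[
k(x,v,v')=k(x,v',v)=k(x,-v,-v').
\]
For stationary ensembles it suffices to test convergence on functions of $q|_{[0,T]}$. Fix a countable set $\mathcal G$ which is dense in the unit ball of $C(\Ss)$.

\begin{lem}\label{lem:stab}
If $k_j,k$ are collision kernels and $L_jg\to Lg$ in $L^1_{\rm loc}(\R^n\times\Ss)$ for all $g\in\mathcal G$, then $P_{k_j}\to P_k$.
\end{lem}
\begin{proof}
All the semigroups are contractions on $L^1(\R^n\times\Ss)$. The functions $\chi(x)g(v)$ with $\chi\in C_c^1$ and $g\in\mathcal G$ span a core for $v\cdot\nabla_x$, and hence for its bounded perturbation by $L$. The generators converge on this core. By the Trotter--Kato theorem \cite[Ch.~1, Thm.~6.1]{EthKur86} the semigroups converge strongly. By the Markov property, the integrals of $\prod_i\chi_i(q(t_i))$ converge for all $\chi_i\in C_c(\R^n)$. These integrals determine an ensemble.
\end{proof}

We also use \emph{labelled} flights. The particle now carries a label $\xi\in[0,1]$ which changes only at collisions. The pair $(v,\xi)$ jumps to $(v',\xi')$ at rate $k(x,v,\xi,v',\xi')\dd v'\dd\xi'$. We call $k$ symmetric if it is bounded, invariant under $(v,\xi)\leftrightarrow(v',\xi')$, and invariant under $(v,v')\mapsto(-v,-v')$. The ensemble $P_k$ is the law of the position, started from ${\rm d}x\dd v\dd\xi$. The label is a hidden memory. The next lemma stores it in the velocity itself.

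We say that $k$ has \emph{product form} if $k=\Lambda(x,v,\xi)\Lambda(x,v',\xi')$ with $\Lambda\ge0$ bounded and even in $v$. We use the same term for kernels without labels.

\begin{lem}\label{lem:label}
For every symmetric labelled kernel $k$, the ensemble $P_k$ is a limit of ensembles of symmetric kernels without labels. If $k$ has product form, these kernels can be taken in product form.
\end{lem}
\begin{proof}
Divide $[0,1]$ into $Q$ equal intervals, and average $k$ in $\xi$ and $\xi'$ over these intervals. This preserves symmetry and product form, and the averages converge to $k$ in $L^1_{\rm loc}$ as $Q\to\infty$. Lemma~\ref{lem:stab} holds for labelled flights with the same proof. We may therefore assume that there are $Q$ labels $i$, each of weight $1/Q$.

Partition a hemisphere into cells of diameter at most $1/m$, and split each cell into $Q$ parts of equal measure. This gives even functions $\xi_m:\Ss\to\{1,\dots,Q\}$ with $\one_{\{\xi_m=i\}}\to1/Q$ weakly-$*$ in $L^\infty$. Put
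\[
k_m(x,v,v')=k\big(x,v,\xi_m(v),v',\xi_m(v')\big).
\]
These kernels are of the required kind. The total jump rate of $k_m$ is $R_m(x,v,\xi_m(v))$, where
\[
R_m(x,v,i)=\int_\Ss k\big(x,v,i,v',\xi_m(v')\big)\dd v' .
\]
The functions $R_m$ converge pointwise and boundedly to the total rate of $k$.

Consider paths with $N$ jumps in $[0,T]$. Parametrize them by the starting point, the jump times and the velocities $v_0,\dots,v_N$. Their density under $P_{k_m}$ is
\[
\sum_{i_0,\dots,i_N}G^m_{i_0,\dots,i_N}\prod_{l=0}^N\one_{\{\xi_m(v_l)=i_l\}} .
\]
Here $G^m$ is the product of $N$ values of $k$ and of $\exp(-\int_0^TR_m\dd t)$, evaluated with the labels $i_0,\dots,i_N$. It converges pointwise and is bounded by $C^N$. The product of indicators converges weakly-$*$ to $Q^{-N-1}$, since its factors depend on different variables. The weak limit is thus the corresponding density of the labelled flight. The terms are summable in $N$, with majorant $(CT)^N/N!$.
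\end{proof}

We shall use scatterers of three kinds, each contained in the closed unit ball. The first is the hard unit ball. The second is a mirror of radius one. The third is a \emph{clump}: a Markov medium with kernel $\rho(x)k_0(v,{\rm d}v')$, where $\rho\ge0$ is bounded and supported in the ball, and
\begin{equation}\label{eq:types}
{\rm(S)}\quad k_0=\sigma_0(v\cdot v')\dd v'\qquad\text{or}\qquad{\rm(M)}\quad k_0=|v\cdot m|\,\delta_{R_mv}({\rm d}v').
\end{equation}
Here $m\in\Ss$, and from now on $R_mv=v-2(v\cdot m)m$.

A particle that reaches the unit ball with velocity $v$ and impact parameter $y\in v^\perp$, $|y|<1$, leaves it after a finite time with a possibly random velocity $v'$. The image of ${\rm d}y$ is the \emph{cross section} $k(v,{\rm d}v')$ of the scatterer. Its mass is the volume $\varpi$ of the unit ball of $\R^{n-1}$, and it may have an atom at $v'=v$. It is a collision kernel, because the motion preserves ${\rm d}x\dd v$ and hence the flux. In all cases
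\begin{equation}\label{eq:noretro}
k(v,\{-v\})=0\qquad\text{for almost every }v.
\end{equation}
Up to the factor $\varpi$ and the atom at $v$, a mirror with normal $m$ has cross section (M). The hard ball has cross section (S), with $\sigma_0$ proportional to $|v-v'|^{3-n}$. A copy of a scatterer \emph{at scale $r$} is a translate of its dilation by $r$. For a clump, the dilated density is $r^{-1}\rho(x/r)$.

\begin{lem}\label{lem:dilute}
Take finitely many scatterers with cross sections $k_l$, and bounded, compactly supported functions $a_l\ge0$. Put $k=\sum_la_l(x)k_l$. Then $P_k$ is a limit of ensembles of finite configurations of copies at a common scale $r$, lying in disjoint balls of radius $r$. Any prescribed accuracy is attained for all small $r$ with $O(r^{1-n})$ copies.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:stab} we may assume the $a_l$ continuous. Place centres of type $l$ according to independent Poisson processes with intensities $r^{1-n}a_l$. Delete every copy whose ball meets another one. Call the resulting random ensemble $P^r$.

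Fix $(x,v)$ and $T$. A \emph{history} consists of a number $N$, flight times $s_1,\dots,s_N$ with sum less than $T$, types $l_i$, rescaled impact parameters $y_i$, and the rescaled motions inside the $N$ scatterers. A history determines centres $z_1,\dots,z_N$ and a trajectory. As $r\to0$, this trajectory converges to a polygon $q$ with vertices $x_1,\dots,x_N$.

Consider the event that the particle follows a history, that the $N$ balls are disjoint and each is met only once, and that no other Poisson point lies within $r$ of the trajectory or within $2r$ of some $z_i$. We apply the Mecke formula and change variables by ${\rm d}z_i=r^{n-1}\dd s_i\dd y_i$. With respect to $\prod_i{\rm d}s_i\dd y_i$ and the laws of the inner motions, this event has a density whose lower limit is at least
\begin{equation}\label{eq:hist}
\prod_{i=1}^Na_{l_i}(x_i)\,\exp\Big(-\varpi\int_0^T\sum_la_l(q(t))\dd t\Big),
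\end{equation}
provided that $q$ visits each vertex only once.

For almost every $v$, this proviso holds for almost every history. Indeed, fix the directions. A vertex can lie on a non-adjacent segment for a set of flight times of positive measure only if that segment and all intermediate ones are parallel. By \eqref{eq:noretro}, consecutive parallel segments have the same direction, so the path does not return. The same fact excludes a second visit along an adjacent segment.

Now \eqref{eq:hist} is the law of the history of the flight with kernel $k$, and it has mass one. Fatou's lemma, applied to a test function with values in $[0,1]$ and to one minus this function, gives convergence in law of the trajectory. Hence $\E\int F\dd P^r\to\int F\dd P_k$.

Repeat the argument for two particles moving independently in the same configuration. For almost every pair of starting points and histories, neither polygon meets a vertex of the other, because $n\ge2$. The lower limit is then at least the product of two expressions \eqref{eq:hist}. Thus $\E(\int F\dd P^r)^2\to(\int F\dd P_k)^2$, and $P^r\to P_k$ in probability. The number of points is $O(r^{1-n})$ with probability tending to one. It remains to choose a realization for each $r$.
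\end{proof}

\section{Direction-Selective Media}\label{sec:blinds}
A ball casts the same shadow in every direction. A cloud of balls need not, since they can hide behind one another. In this section we use this to prescribe the dependence of the collision rate on the direction.

By a \emph{density} we mean a bounded, compactly supported $\rho\ge0$ with $\int\rho>0$. Put
\[
\tau(x,v)=\int_0^\infty\rho(x+sv)\dd s,\qquad \pi({\rm d}x)=\frac{\rho(x)\dd x}{\int\rho},
\]
and
\begin{equation}\label{eq:phi}
\phi_\rho(v)=\int e^{-\tau(x,v)}\pi({\rm d}x)
=\frac1{\int\rho}\int_{v^\perp}\Big(1-e^{-\int_\R\rho(y+sv)\dd s}\Big)\dd y .
\end{equation}
The equality follows by integrating along lines. So $\phi_\rho(v)$ is both the probability of escape from a typical point in direction $v$ and the shadow per unit mass. It is even, takes values in $(0,1]$, and is unchanged when $\rho$ is replaced by $r^{-1}\rho(\cdot/r)$.

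For a closed set $D=-D\subset\Ss$, let $\widehat D\supset D$ be the set of those $v$ for which every linear hyperplane containing $v$ meets $D$.

\begin{lem}\label{lem:blinds}
There are densities $\rho_j$, supported in the unit ball, such that
\[
e_j:=\int_D(1-\phi_{\rho_j})\dd v+\int_{\Ss\setminus\widehat D}\phi_{\rho_j}\dd v\longrightarrow0 .
\]
\end{lem}
\begin{proof}
The condition on the support can be met by dilation. Let $\mathcal F$ be the closure in $L^1(\Ss)$ of the set of all $\phi_\rho$. Multiplying a density by a small constant shows that $1\in\mathcal F$. We claim that if $\phi\in\mathcal F$, $\nu\in\Ss$ and $\kappa>0$, then
\begin{equation}\label{eq:plate}
\phi^*(v)=\frac{|v\cdot\nu|}{\kappa}\Big(1-\exp\Big(-\frac{\kappa\,\phi(v)}{|v\cdot\nu|}\Big)\Big)\quad\text{belongs to }\mathcal F .
\end{equation}
The map $\phi\mapsto\phi^*$ is $1$-Lipschitz, so we may assume $\phi=\phi_\rho$.

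Consider the plate $E=\{|x\cdot\nu|<\kappa/2,\ |x|<R\}$. Take Poisson points $z$ in $E$ with intensity $r^{1-n}/\int\rho$, and put $\rho^r=\sum_zr^{-1}\rho((\cdot-z)/r)$. As $r\to0$, we have $\int\rho^r\to|E|$ in probability. For almost every line $\ell$ with direction $v$, the Laplace functional of the Poisson process and \eqref{eq:phi} give
\[
\E\exp\Big(-\int_\ell\rho^r\Big)\longrightarrow\exp\big(-\phi(v)\,|\ell\cap E|\big).
\]
The integrals along two distinct parallel lines are independent once $r$ is small. Hence the variance of the shadow of $\rho^r$ in direction $v$ tends to zero. By bounded convergence, $\phi_{\rho^r}$ converges in probability in $L^1(\Ss)$ to
\[
\frac1{|E|}\int_{v^\perp}\Big(1-e^{-\phi(v)|(y+\R v)\cap E|}\Big)\dd y .
\]
This function therefore lies in $\mathcal F$. Let $R\to\infty$. We have $|E|\sim\kappa\varpi R^{n-1}$. If $v\cdot\nu\ne0$, the projection of $E$ on $v^\perp$ has area asymptotic to $|v\cdot\nu|\varpi R^{n-1}$, and all but a vanishing fraction of the chords have length $\kappa/|v\cdot\nu|$. This proves \eqref{eq:plate}.

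Since $1+t/2\le t/(1-e^{-t})\le1+t$ for $t>0$,
\[
\frac1\phi+\frac{\kappa}{2|v\cdot\nu|}\le\frac1{\phi^*}\le\frac1\phi+\frac\kappa{|v\cdot\nu|} .
\]
Start from $\phi=1$ and apply \eqref{eq:plate} with normals $\nu_1,\dots,\nu_J$. We obtain $\phi\in\mathcal F$ with
\begin{equation}\label{eq:sum}
\frac\kappa2\sum_{i=1}^J\frac1{|v\cdot\nu_i|}\le\frac1{\phi(v)}-1\le\kappa\sum_{i=1}^J\frac1{|v\cdot\nu_i|} .
\end{equation}
If $\widehat D=\Ss$, the lemma follows from $1\in\mathcal F$. Otherwise the open set
\[
\mathcal N_a=\{\nu\in\Ss:\ |\nu\cdot u|>a\text{ for all }u\in D\}
\]
is nonempty for small $a>0$. Choose the $\nu_i$ independently and uniformly in $\mathcal N_a$, and put $\kappa=a^2/J$. On $D$, \eqref{eq:sum} gives $1/\phi\le1+a$. If $v^\perp$ meets $\mathcal N_a$, then
\[
\int_{\mathcal N_a}\frac{{\rm d}\nu}{|v\cdot\nu|}=\infty .
\]
By the law of large numbers and Fubini's theorem, almost surely $\phi(v)\to0$ as $J\to\infty$ for almost every such $v$. As $a\to0$, these directions exhaust $\Ss\setminus\widehat D$.
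\end{proof}

Let $\Cp(u)$ be the closed spherical cap with centre $u$ and angular radius $\delta$. We apply the lemma to
\begin{equation}\label{eq:D}
D=\bigcup_{l=1}^M\big(\Cp(u_l)\cup\Cp(-u_l)\big),
\end{equation}
where the $2M$ centres are at angular distance at least $a>0$ from one another. In the next two lemmas, $o(\cdot)$ refers to $\delta\to0$ with $M$ and $a$ fixed, uniformly in the centres.

\begin{lem}\label{lem:caps}
We have $|\widehat D\setminus D|=o(|D|)$.
\end{lem}
\begin{proof}
Fix $\eta>0$. Let $\vartheta_l\le\pi/2$ be the distance from $v$ to $\{\pm u_l\}$, and suppose that $\vartheta_l\ge(1+\eta)\delta$ for all $l$. Choose $\nu$ uniformly on the unit sphere of $v^\perp$. The hyperplane $\nu^\perp$ misses $\Cp(\pm u_l)$ if $|u_l\cdot\nu|>\sin\delta$. The variable $|u_l\cdot\nu|$ has the law of $\sin\vartheta_l$ times the modulus of one coordinate of $\nu$ in $v^\perp$.

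At most one index has $\vartheta_l<a/2$. For it, the probability of missing is at least some $c(\eta)>0$ when $\delta$ is small. For every other index, the probability of meeting tends to zero with $\delta$. So some hyperplane containing $v$ misses $D$. Hence, for small $\delta$, the set $\widehat D$ lies in the concentric caps of radius $(1+\eta)\delta$.
\end{proof}

\begin{lem}\label{lem:clump}
Let $D$ be as in \eqref{eq:D} and $\rho_j$ as in Lemma~\ref{lem:blinds}. Let $L_j$ be the operator of the cross section of the clump with density $\rho_j$, divided by $\int\rho_j$. Then
\[
\limsup_{j\to\infty}\|L_jg-L^Dg\|_{L^1(\Ss)}=o(|D|)\qquad\text{uniformly in }g\in\mathcal G,
\]
where $L^D$ is defined as follows.
\begin{itemize}
\item[(S)] If $\sigma_0>0$ almost everywhere, then $L^Dg=\one_D\big(|D|^{-1}\int_Dg-g\big)$.
\item[(M)] If $R_mD=D$, then $L^Dg(v)=\one_D(v)\,|v\cdot m|\,\big(g(R_mv)-g(v)\big)$.
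\end{itemize}
\end{lem}
\begin{proof}
We drop the index $j$ from $\tau$, $\pi$ and $\phi$, and divide the incoming flux by $\int\rho_j$.

(M) Put $c=|v\cdot m|\le1$. The particles that arrive with velocity $v$ and collide have mass $c\int e^{-c\tau(x,-v)}\pi({\rm d}x)$. By Jensen's inequality this is at most $c\,\phi(v)^c\le c$, so it tends to zero in $L^1(\Ss\setminus\widehat D)$. Those that collide exactly once have mass
\[
c\int e^{-c\tau(x,-v)-c\tau(x,R_mv)}\pi({\rm d}x)\ge c\big(\phi(v)+\phi(R_mv)-1\big),
\]
and the right-hand side tends to $c$ in $L^1(D)$. These particles leave with velocity $R_mv$. The set $\widehat D\setminus D$ is handled by Lemma~\ref{lem:caps}.

(S) Let $v_0$ be the incoming velocity, $x_l$ the position of the $l$-th collision, and $v_l$ the velocity after it. The pair $(x_1,v_0)$ has distribution $e^{-\tau(x,-v)}\pi({\rm d}x)\dd v$, whose second marginal is $\phi\dd v$. Thus the velocities $v_0\notin D$ contribute at most $2|\widehat D\setminus D|+2e_j$ to $\|L_jg\|_{L^1}$. The sequence $(v_l)$ is a Markov chain with kernel $\sigma_0$, which we continue after the particle has escaped.

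Scattering preserves $\pi\otimes{\rm d}v$. The flight to the next collision maps this measure to $(1-e^{-\tau(x,-v)})\,\pi\otimes{\rm d}v$. By induction, the distribution of $(x_l,v_l)$ on the event that the $l$-th collision occurs is at most $\pi\otimes{\rm d}v$. After that collision, the particle escapes with probability $e^{-\tau(x_l,v_l)}$. Call step $l$ \emph{exceptional} if $v_l\in D$ and the particle does not escape, or if $v_l\notin\widehat D$ and it does. For each $l$, this event has mass at most $e_j$.

The first-return kernel of $(v_l)$ to a set preserves the restriction of ${\rm d}v$ to that set. So the chains that start in $D$ and first return to $\widehat D$ at a point outside $D$ have mass at most $|\widehat D\setminus D|$. Any other chain starting in $D$ escapes exactly at its first return to $D$, unless an exceptional step occurs by then. The return time is almost surely finite, and its law given $v_0$ does not depend on $j$. Therefore, if $H$ is the first-return kernel to $D$,
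\[
\limsup_{j\to\infty}\|L_jg-\one_D(Hg-g)\|_{L^1}\le4|\widehat D\setminus D| .
\]

It remains to identify $H$. Since $\sigma_0$ exceeds a positive constant on a set of measure $2/3$, the two-step kernel is bounded below by some $c_0>0$. Two chains with arbitrary starting points can thus be coupled to agree from step $2N$ on, with probability at least $1-(1-c_0)^N$. Each of them visits $D$ during steps $1,\dots,2N$ with probability at most $2N\sup_v\int_D\sigma_0(v\cdot v')\dd v'$, which tends to zero with $|D|$. Hence $\sup_{v,w\in D}|Hg(v)-Hg(w)|=o(1)$. Since $\int_DHg=\int_Dg$, we obtain $Hg=|D|^{-1}\int_Dg+o(1)$ on $D$.
\end{proof}

The following proposition summarizes what Sections~\ref{sec:markov} and~\ref{sec:blinds} provide.

\begin{prop}\label{prop}
Let $k$ be a symmetric labelled kernel.
\begin{itemize}
\item[(a)] $P_k$ is a limit of billiards made of finitely many mirrors of equal radius.
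\item[(b)] If $k$ has product form and $\sigma_0>0$ almost everywhere, then $P_k$ is a limit of ensembles of classical equations \eqref{eq:classical} with bounded, compactly supported cross sections.
\end{itemize}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:label} we may assume that there are no labels. Let $\mathcal C$ be the convex cone generated by the operators of cross sections of clumps, of type (M) in case (a) and of type (S) in case (b). Let $\overline{\mathcal C}$ be its closure for the seminorms $\|Lg\|_{L^1(\Ss)}$, $g\in\mathcal G$. We first show that the operator of $k(x,\cdot,\cdot)$ lies in $\overline{\mathcal C}$ for each $x$.

For any finite set of these seminorms, the distance to $\mathcal C$ is convex and positively homogeneous. By Lemma~\ref{lem:clump}, the distance from $|D|^{-1}L^D$ to $\mathcal C$ is $o(1)$. So if we integrate $|D|^{-1}L^D$ over $a$-separated centres against a fixed finite measure, any limit as $\delta\to0$ lies in $\overline{\mathcal C}$.

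(a) The substitution $v'=R_mv$ has Jacobian ${\rm d}v'=2^{n-2}|v\cdot m|^{n-2}\dd m$. It gives
\[
Lg(v)=\int_\Ss\kappa_m(v)\big(g(R_mv)-g(v)\big)\dd m,\qquad \kappa_m(v)=2^{n-2}|v\cdot m|^{n-2}k(x,v,R_mv).
\]
By the symmetry of $k$, the function $\kappa_m$ is invariant under $v\mapsto-v$ and under $R_m$. It suffices to treat the integrand for a fixed $m$. After an approximation in $L^1$, we may assume that $\kappa_m$ vanishes near $m^\perp$ and near $\pm m$. Let $D$ have centres $\pm u$ and $\pm R_mu$, and integrate $|D|^{-1}L^D$ against $\kappa_m(u)|u\cdot m|^{-1}\dd u$. As $\delta\to0$, this converges to the operator $g\mapsto\kappa_m\,(g\circ R_m-g)$.

(b) Write $k(x,v,v')=\Lambda(v)\Lambda(v')$, where we may assume $\vint\Lambda>0$. Draw $u_1,\dots,u_M$ independently with density $\Lambda/\vint\Lambda$. Take the expectation of $\vint\Lambda^2|D|^{-1}L^Dg$ on the event that the centres are $a$-separated. Let $\delta\to0$ and then $a\to0$. Since $\Lambda$ is even, the limit in $L^1$ is
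\[
\vint\Lambda\,\Lambda(v)\Big[\Big(1-\frac1M\Big)\frac{\vint{\Lambda g}}{\vint\Lambda}+\frac{g(v)+g(-v)}{2M}-g(v)\Big].
\]
As $M\to\infty$, this tends to $\Lambda\vint{\Lambda g}-\vint\Lambda\Lambda g=Lg$.

In both cases, $x\mapsto k(x,\cdot,\cdot)$ is a bounded measurable map into $L^1(\Ss\times\Ss)$. It is therefore a limit in $L^1_{\rm loc}$ of compactly supported simple functions whose nonzero values are among its own. Approximate each value by an element of $\mathcal C$. By Lemma~\ref{lem:stab}, $P_k$ is a limit of ensembles with kernels $\sum_la_l(x)k_l$, where the $k_l$ are cross sections of clumps. By Lemma~\ref{lem:dilute}, it is a limit of finite configurations of clumps.

In case (b), such a configuration is a classical medium \eqref{eq:classical}. In case (a), it is a Markov medium with kernel $\sum_l\rho_l(x)|v\cdot m_l|\delta_{R_{m_l}v}$. A second application of Lemma~\ref{lem:dilute}, with mirrors as the scatterers, finishes the proof.
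\end{proof}

\section{Passing to the Limit}\label{sec:limit}
We first pass from ensembles to solutions.

\begin{lem}\label{lem:vel}
Let $P_j$ be ensembles of billiards or Markov flights with $P_j\to P_{p,\sigma}$. Then the functions $f_j(t)$ in \eqref{eq:f} converge weakly in $L^2$ to $\int_0^\infty\psi(t)\dd s$.
\end{lem}
\begin{proof}
Put $b=(q(h)-q(0))/h$. Every $q\in\Omega$ satisfies $h^{-1}\int_0^h|q'(s)-b|^2\dd s\le1-|b|^2$. Let
\[
b_h(q)=h^{-2}\int_0^h\big(q(h-s)-q(-s)\big)\dd s,
\]
which is continuous on $\Omega$. For $0\le\chi\in C_c(\R^n)$ and any stationary ensemble $P'$, a shift by $s$ and Jensen's inequality give
\[
\int\chi(q(0))\,|q'(0)-b_h(q)|^2\dd P'\le\int\chi(q(0))\,(1-|b|^2)\dd P'+o(1)
\]
as $h\to0$, uniformly in $P'$. The integral on the right is continuous in $P'$. For $P'=P_{p,\sigma}$ it tends to zero with $h$, since the speed is one.

Let $f_0$ and $g$ be continuous with compact support. Extend them continuously to $|v|\le1$, with value zero at $v=0$. In \eqref{eq:f} we can now replace $q'(0)$ and $q'(t)$ by $b_h(q)$ and $b_h(q(t+\cdot))$, with an error that vanishes as $j\to\infty$ and then $h\to0$. So \eqref{eq:f} converges. All the maps $f_0\mapsto f(t)$ are contractions on $L^2$, which gives the general case.
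\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
We let the label prescribe where the particle will collide. Let $\mathcal R_\xi\subset\R$ be a stationary renewal process with gap density $p$, realized on the probability space $[0,1]\ni\xi$. Its law is invariant under translations and under reflection. For $M,\delta>0$, put
\[
\lambda_\xi(s)=\frac M\delta\,\one_{\{\dist(s,\mathcal R_\xi)\le\delta/2\}},\qquad\bar\lambda=\int_0^1\lambda_\xi(0)\dd\xi .
\]
Choose a measurable orientation $o(v)\in\{v,-v\}$ with $o(-v)=o(v)$. Consider the labelled kernel
\[
k=\bar\lambda^{-1}\,\lambda_\xi\big(x\cdot o(v)\big)\,\lambda_{\xi'}\big(x\cdot o(v')\big).
\]
It has product form, and its total rate is $\lambda_\xi(x\cdot o(v))$.

After a collision, the new direction is uniform. The rate seen along the new ray has the law of $\lambda$ biased by $\lambda(0)$, whatever the position, the direction and the past. Hence the directions and the flight lengths are all independent. The first length $S_0$ and each later length $S$ satisfy
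\[
{\rm Prob}(S_0>s)=\E\,e^{-\int_0^s\lambda},\qquad{\rm Prob}(S>s)=\bar\lambda^{-1}\,\E\big[\lambda(0)\,e^{-\int_0^s\lambda}\big].
\]
The bias conditions $\mathcal R$ to have a point in $[-\delta/2,\delta/2]$. As $\delta\to0$, the position of this point becomes uniform in that interval, and the gaps around it become independent with density $p$. The particle leaves the $\delta/2$-neighbourhood of this point without colliding with probability tending to $(1-e^{-M})/M$. Otherwise $S\le\delta$. The number of such short flights between two of the others is geometric with bounded mean, so the short flights disappear in the limit.

Each further point of $\mathcal R$ stops the particle with probability tending to $1-e^{-M}$. Thus, as $\delta\to0$ and then $M\to\infty$, the remaining lengths converge in law to $p$, and $S_0$ converges in law to the first positive point of $\mathcal R$. This shows that $P_k\to P_{p,1}$.

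Proposition~\ref{prop}(b) now gives part (b). For part (a), take for $\sigma_0$ the kernel of the hard ball, and apply Lemma~\ref{lem:dilute} to the $j$-th classical medium. This medium is approximated within $1/j$ by at most $C_jr^{1-n}$ disjoint balls of radius $r$, for all $r<r_j$. Let $j=j(r)$ tend to infinity so slowly that $r<r_j$ and $C_j\le\omega(r)$. The last assertion follows from Lemma~\ref{lem:vel}.
\end{proof}

We turn to Theorem~\ref{thm:all}. The plan is to sample many long trajectories of $P$, to build a waveguide along each, and to use labels to keep the guides apart. We begin by replacing the trajectories with polygons.

\begin{lem}\label{lem:poly}
Let $P$ satisfy {\rm(A1)} and {\rm(A3)}, let $R,T,\eta>0$, and let $P^R$ be the restriction of $P$ to $\{|q(0)|\le R\}$. There are $h=T/N$, $a>0$ and a finite measure $\mu$ on pairs $(q,\gamma)$ with the following properties. The path $\gamma:[0,T]\to\R^n$ has a constant velocity $u_j\in\Ss$ on $[jh,(j+1)h]$ for $0\le j<N$, and:
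\begin{itemize}
\item[(i)] the law of $q$ is at most $P^R$, and its mass is at least that of $P^R$ minus $\eta$;
\item[(ii)] $|\gamma-q|\le\eta$ on $[0,T]$, and $|u_j-u_{j-1}|\ge a$ for $0<j<N$;
\item[(iii)] the law of each $(\gamma(jh),u_j)$ is at most $(1+\eta)\dd x\dd v$.
\end{itemize}
\end{lem}
\begin{proof}
Tile $\R^n$ by cubes of side $h$. By (A3), the law of $q'(0)$, given that $q(0)$ lies in a cube, is dominated by ${\rm d}v$ in the convex order. By Strassen's theorem \cite{Str65}, two laws so ordered are the laws of a pair $(W,V)$ with $\E[V\,|\,W]=W$. Fix such a pair for each cube.

Given $q$, draw independent unit vectors $V_j$ from the conditional law of $V$ given $W=q'(jh)$, for the cube containing $q(jh)$. Draw $x_j$ uniformly in this cube, and $u_j$ uniformly in the cap of radius $h$ around $V_j$. By (A1), each $(x_j,u_j)$ has law ${\rm d}x\dd v$ under $P$, and so at most this law under $P^R$.

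Let $\gamma_0$ start at $q(0)$ and have the velocities $u_j$. Its distance from $q$ at the grid times is the modulus of a partial sum of
\[
h(u_j-V_j)+h\big(V_j-q'(jh)\big)+\big(hq'(jh)-q(jh+h)+q(jh)\big).
\]
The first terms add up to at most $Th$. Given $q$, the second terms are independent and centred, with total variance at most $Th$. The third terms are $o(h)$ in $L^1(P^R)$, uniformly in $j$, by stationarity and dominated convergence. Hence $\sup_{[0,T]}|\gamma_0-q|\to0$ in measure as $h\to0$.

Let $\eta'\ll\eta$, and take $h$ so small that $h\sqrt n\le\eta'$. Discard the event $\sup|\gamma_0-q|>\eta'$ and the events $|u_j-u_{j-1}|<a$. For small $h$, and then small $a$, the discarded mass is at most $\eta$. Put $\gamma=\gamma_0+Y$, where $Y$ is independent and uniform in the ball of radius $\eta/2$. This gives (i) and (ii).

Given everything except $Y$, the density of $\gamma(jh)$ is at most $\one_{B(x_j,\eta/2+2\eta')}/|B(0,\eta/2)|$. Integrating in $(x_j,u_j)$ bounds the law in (iii) by $(1+4\eta'/\eta)^n\dd x\dd v$. This is enough when $\eta'$ is small.
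\end{proof}

Next we define the waveguide along such a polygon. Assume $\eta<1/10$, and write $z_j=\gamma(jh)$. There are four parameters: a width $w$, an aperture $\delta$, a thickness $b$ and an opacity $M$.

Let $C_j^+$ be the set of $(x,v)$ such that $v\in\Cp(u_j)$, the line $x+\R v$ is at distance at most $w$ from $z_j$, and
\[
-\eta h\le(x-z_j)\cdot v\le(1+\eta)h .
\]
Let $C_j$ be the union of $C_j^+$ and its image under $v\mapsto-v$. It is compact, and its measure
\[
|C|=2\varpi w^{n-1}(1+2\eta)h\,|\Cp(u_j)|
\]
does not depend on $j$ or $\gamma$. For fixed $(x,v)$, the set of $(z_j,u_j)$ for which $(x,v)\in C_j$ also has measure $|C|$. So (iii) gives
\begin{equation}\label{eq:occ}
\mu\{(x,v)\in C_j\}\le(1+\eta)|C|\qquad\text{for all }(x,v)\text{ and }j.
\end{equation}

For $0<j<N$, put $\nu_j=(u_j-u_{j-1})/|u_j-u_{j-1}|$. The $j$-th \emph{layer} is
\[
\{x:\ |(x-z_j)\cdot\nu_j|<b/2,\ |x-z_j|<\eta h\}.
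\]
The \emph{guided flight} lives on the disjoint union of $C_0,\dots,C_{N-1}$. It moves freely and is killed when it leaves its current set $C_j$. At points $x$ of the $j$-th layer, it jumps in either direction between $(x,v)\in C_{j-1}$ and $(x,v')\in C_j$, with rate density
\begin{equation}\label{eq:guide}
\frac M{bA_j}\,|v\cdot\nu_j|\,|v'\cdot\nu_j|\,\one_{\{(v\cdot\nu_j)(v'\cdot\nu_j)<0\}},\qquad A_j=\int_{\Cp(u_j)}|v\cdot\nu_j|\dd v .
\end{equation}

\begin{lem}\label{lem:guide}
Let $T_0<T$. The parameters $M,w,\delta,b$ can be chosen, independently of $\gamma$, so that the following holds. Let $0\le F\le1$ be a uniformly continuous function of paths on $[0,T_0]$. Let $\overline F(\gamma)$ be its mean for the guided flight started uniformly on the disjoint union of the $C_j$, with killed paths counting as zero. Then
\[
\overline F(\gamma)\ge\frac1{2T}\int_0^{T-T_0}\big[F(\gamma(s+\cdot))+F(\gamma(T-s-\cdot))\big]\dd s-o(1),
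\]
where $o(1)\to0$ as $\eta\to0$, at a rate depending only on $F$ and $n$.
\end{lem}
\begin{proof}
Take $M=N/\eta$, then $w$ much smaller than $a\eta h/N$ and $a\eta/N$, and finally $\delta$ and $b$ small. Consider a start $(x,v)\in C_j^+$ with $(x-z_j)\cdot v\in[2\eta h,(1-2\eta)h]$, whose line passes within $(1-\eta)w$ of $z_j$. Such starts and their reversals have probability $1-O(\eta)$. Put $s=jh+(x-z_j)\cdot v$, and suppose that $s\le T-T_0$. We show that, with probability $1-O(\eta)$, the flight survives and stays within $\eta$ of $\gamma(s+\cdot)$ up to time $T_0$.

Call the line $z_i+\R u_i$ the $i$-th axis. Follow the particle as long as its distance from the axis of its current set is at most $(1-\eta/2)w$. In free flight, this distance changes at a rate of at most $\delta$. The reflection in the mid-plane of the $i$-th layer exchanges the axes $i-1$ and $i$. So within this layer, the distances from these two axes differ by at most $b$.

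We have $u_i\cdot\nu_i=-u_{i-1}\cdot\nu_i\ge a/2$. Hence a particle in $C_{i-1}^+$ reaches the $i$-th layer, and it is within $O(w/a)$ of $z_i$ while it is there. At such points $x$, and for small $\delta$, every $v\in\Cp(u_{i-1})$ has $(x,v)\in C_{i-1}^+$, and every $v\in\Cp(u_i)$ has $(x,v)\in C_i^+$. The two caps are mirror images of each other. So by \eqref{eq:guide}, the particle switches between them at rate exactly $(M/b)|v\cdot\nu_i|$.

Parametrize the depth of the particle in the layer by its total variation. It is then a telegraph process, which reverses at rate $M/b$ in an interval of length $b$. Such a process crosses the interval with probability $1/(1+M)$. Indeed, its crossing probabilities from depth $d$ are $(1+Md/b)/(1+M)$ when moving inward and $(Md/b)/(1+M)$ when moving outward. If the particle does not cross, it leaves on the side where it entered, in $C_i^+$, and flies on to the next layer.

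The number of jumps in a layer has a law that depends only on $M$. The time spent there is at most $O(b/a)$ times a variable of the same kind. At most $N$ layers are met, so a crossing occurs with probability at most $N/(1+M)<\eta$. As $\delta,b\to0$, the total time in the layers and the total change of the distance from the axes tend to zero in probability. The bound $(1-\eta/2)w$ therefore persists with probability at least $1-\eta$. Each turn shifts the timing by $O(w/a)$. This proves the claim, with estimates that are uniform in $\gamma$.

Reversed starts follow $\gamma$ backwards in the same way. Finally, $s$ is uniformly distributed on a subset of $[0,T]$ of relative measure $1-4\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
\emph{Necessity.} A billiard ensemble satisfies (A1) and (A2) by Liouville's theorem and time reversal. It satisfies (A3) with equality outside the obstacles, and inside them because $\Phi(0)\le\vint\Phi$. Properties (A1) and (A2) pass to limits. For an admissible ensemble $P'$, Jensen's inequality and stationarity give
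\[
\int\chi(q(0))\,\Phi\Big(\frac{q(h)-q(0)}h\Big)\dd P'\le\vint\Phi\int\chi\dd x+o(1)\qquad(h\to0),
\]
uniformly in $P'$. This inequality passes to limits, and letting $h\to0$ yields (A3).

\emph{Sufficiency.} Let $P$ be admissible. Fix finitely many continuous functions $0\le F\le1$ of $q|_{[0,T_0]}$ that vanish for $|q(0)|\ge R$. We shall find a symmetric labelled kernel $k$ such that, for each of them, $\int F\dd P_k$ is at least $\int F\dd P$ minus an arbitrarily small error. This is enough. Indeed, we may include in the list the functions $\chi(q(0))-F$, where $0\le\chi\le1$ is a cutoff equal to one on $B(0,R)$. All ensembles give $\chi(q(0))$ the same integral, so the lower bounds become two-sided. Proposition~\ref{prop}(a) then applies.

Fix $T>T_0$. Apply Lemma~\ref{lem:poly} with $R+T$ in place of $R$ and with a small $\eta$, and choose the parameters as in Lemma~\ref{lem:guide}. Let $|\mu|$ be the mass of $\mu$. Draw independent polygons $\gamma^1,\dots,\gamma^J$ from $\mu/|\mu|$, and call their sets $C_j^l$, $1\le l\le J$. Put
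\[
Q=\big\lceil(1+2\eta)\,JN|C|/|\mu|\big\rceil .
\]

We claim that almost surely, for large $J$, no point of $\R^n\times\Ss$ lies in more than $Q$ of the sets $C_j^l$. The sets are closed, so by \eqref{eq:occ} every point has a neighbourhood $U$ with
\[
\sum_j\mu\{C_j\cap U\ne\emptyset\}<(1+2\eta)N|C| .
\]
All the sets lie in one compact region, which is covered by finitely many such $U$. The claim follows from the law of large numbers. By the same law, $J^{-1}\sum_l\overline F(\gamma^l)\to|\mu|^{-1}\int\overline F\dd\mu$. Fix a sample with these properties, and a large $J$.

Now consider an unoriented line with direction $\pm v$. The points $x$ on it with $(x,v)\in C_j^l$ form a closed interval, possibly empty. No point is covered by more than $Q$ of these intervals. Orient the line by $o(v)$, and go through the nonempty intervals in the order of their left endpoints, breaking ties by the indices. Give each the smallest label not used by an earlier interval that meets it. All such earlier intervals contain its left endpoint, so $Q$ labels suffice.

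This defines measurable functions $\xi_j^l:C_j^l\to\{1,\dots,Q\}$ which are even in $v$ and constant along free flights. The maps $(x,v)\mapsto(x,v,\xi_j^l(x,v))$ send the sets $C_j^l$ to \emph{disjoint} subsets of $\R^n\times\Ss\times\{1,\dots,Q\}$. Give each label the weight $1/Q$. Define $k$ to be $Q$ times the rate \eqref{eq:guide} between the images of $C_{j-1}^l$ and $C_j^l$, and zero otherwise. This is a symmetric labelled kernel. Started in the image of the $l$-th guide, the labelled flight coincides with the guided flight until the latter is killed.

The image of each guide has measure $N|C|/Q$. Since $F\ge0$, we may ignore all other starting points, and
\[
\int F\dd P_k\ge\frac{N|C|}Q\sum_{l=1}^J\overline F(\gamma^l)\longrightarrow\frac1{1+2\eta}\int\overline F\dd\mu\qquad(J\to\infty).
\]
For $0\le s\le T-T_0$, the functions $F(q(s+\cdot))$ and $F(q(T-s-\cdot))$ vanish unless $|q(0)|\le R+T$. By (A1) and (A2), both have $P$-integral $\int F\dd P$. Lemma~\ref{lem:guide} and parts (i) and (ii) of Lemma~\ref{lem:poly} therefore give
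\[
\liminf_{\eta\to0}\int\overline F\dd\mu\ge\Big(1-\frac{T_0}T\Big)\int F\dd P .
\]
Since $T$ is arbitrary, sufficiency is proved.

Finally, $P_{p,\sigma}$ is admissible. Its velocity process is stationary, has a uniform one-time law and is independent of $q(0)$, which gives (A1) and (A3). Property (A2) holds because the renewal process is invariant under reflection, and $\sigma(v\cdot v')$ is invariant under $(v,v')\mapsto(-v',-v)$. Lemma~\ref{lem:vel} gives the convergence of solutions.
\end{proof}

\begin{rmk}
The mirrors can be replaced by thin ellipsoids, since almost every trajectory avoids the rims and has finitely many transversal reflections in bounded time. So Theorem~\ref{thm:all} also holds for dispersing billiards with smooth, strictly convex obstacles.
\end{rmk}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Let $(P^j)$ list a countable dense subset of the ensembles $P_{p,1}$, with each element appearing infinitely often. Suppose that finitely many unit balls have been placed in $B(0,R_{j-1})$. For all small $r$, Theorem~\ref{thm:spheres} gives a finite gas of balls of radius $r$ within distance $1/j$ of $P^j$. Remove from it the balls that meet $B(0,rR_{j-1})$, and insert the balls already placed, dilated by $r$.

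This affects only the trajectories that visit $B(0,r(R_{j-1}+3))$. By the flux formula, those that do so in a bounded time interval have measure $O(r^{n-1})$. So for some small $r=r_j<1/j$, the new gas is within $2/j$ of $P^j$. Dilate it by $1/r_j$, and choose $R_j\ge j/r_j$ so that it lies in $B(0,R_j)$.

Later steps add balls only outside $B(0,R_j)$. After dilation by $r_j$, these lie outside $B(0,j)$. Since the speed is at most one, they do not affect limits as $j\to\infty$. The union of all the balls therefore has property (a).

(b) Take $p(s)=d_0s^{-1-\alpha}$ for $s>1$. Under $P_{p,1}$, the flights after the first are independent, identically distributed and isotropic, and their mean duration is finite. By the stable limit theorem and the law of large numbers, there is $c>0$ such that $\Eps\,(q(ct\Eps^{-\alpha})-q(0))$ converges in law, as $\Eps\to0$, to the variable with characteristic function $e^{-t|\zeta|^\alpha}$. This is the time-dependent form of the limit in \cite{FraSun16}. Hence, for $u_0,g\in C_c(\R^n)$,
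\[
\Eps^n\int u_0(\Eps q(0))\,g\big(\Eps q(ct\Eps^{-\alpha})\big)\dd P_{p,1}\longrightarrow\int g\,e^{-t(-\Delta)^{\alpha/2}}u_0\dd x .
\]
For fixed $\Eps$, the left-hand side is a continuous function of the ensemble, locally uniformly in $t$.

Take $\Eps=1/j$. By (a), choose a dilation factor $r_j'<1/j$ for which the dilated billiard reproduces the left-hand side within $1/j$, for $t\le j$ and for the first $j$ members of a countable dense family of pairs $(u_0,g)$. Put $\Eps_j=r_j'/j$ and $\theta_j=r_j'/(cj^\alpha)$. The solution operators are contractions on $L^2$, so the convergence extends to all $u_0,g\in L^2$.
\end{proof}

\section{Concluding Remarks and Future Work}\label{sec:end}
Frank and Sun ask for the correct boundary and interface conditions in heterogeneous non-classical media. Theorem~\ref{thm:all} settles what mechanics alone can say about interfaces. A proposed rule is a limit of billiards exactly when the resulting ensemble satisfies (A1)--(A3). Any choice among the rules that pass this test must rest on further information about the medium.

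Our results show that the non-classical equation is an exact limit for suitable media. They do not say that it holds in a given medium with path-length density $p$. The lattice and the simulations in \cite{GAB12,BUV14} show that correlations between flights can matter. Our media have structure on many separated scales, and the proofs give no useful rate. The limits in Corollary~\ref{cor} hold along subsequences.

Several questions remain. In Theorem~\ref{thm:spheres}(a), one collision of the limit process consists of a burst of many reflections. The number of balls per unit volume exceeds the Boltzmann--Grad value $r^{1-n}$ by a factor that diverges, although as slowly as we wish. We do not know which $p$ can be reached when this factor stays bounded. We also do not know the full closure of the hard-sphere gases or of the classical equations \eqref{eq:classical}, or which anisotropic kernels $\sigma$ it contains.

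\end{document}
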